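\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=22cm,centering]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fm}{\mathfrak m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Classification of fountains of bubbles]{Classification of the fountains of bubbles in Coron's problem for competitive systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

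\begin{document}

\begin{abstract}
We consider the critical competitive system
\[
-\Delta u_i=\mu_iu_i^{\frac{N+2}{N-2}}+u_i^{\frac2{N-2}}\sum_{\ell\ne i}\beta_{i\ell}u_\ell^{\frac N{N-2}},\qquad u_i\ge0,\qquad i=1,\dots,m,
\]
with Dirichlet conditions in a bounded domain of $\R^N$, $N\ge3$, with one shrinking hole. No symmetry is assumed. A fountain is a family of solutions made of a tower of bubbles around the hole, each bubble belonging to one component. We prove that a fountain with a prescribed distribution of the bubbles exists if and only if any two bubbles of the same component are at least $N/(N-2)$ places apart in the tower. It is then unique, and we compute its concentration rates. Fountains were known only in symmetric four-dimensional domains, by work of Pistoia, Soave and Tavares. Our result also disproves their conjecture for $N=3$.
\end{abstract}

\maketitle

\section{Introduction}

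We study the system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u_i=\mu_iu_i^p+u_i^{q-1}\sum\limits_{\ell\ne i}\beta_{i\ell}u_\ell^q&\text{in }\Omega_\eps,\\
u_i\ge0,\quad u_i\in H^1_0(\Omega_\eps),
\end{cases}
\qquad i=1,\dots,m,
\end{equation}
where $N\ge3$, $m\ge2$, $q=\frac N{N-2}$, $p=2q-1=\frac{N+2}{N-2}$, $\mu_i>0$ and $\beta_{i\ell}=\beta_{\ell i}<0$. The set $\Omega_\eps$ is a bounded domain with a small hole. A solution is \emph{positive} if all its components are strictly positive, and \emph{synchronized} if they are multiples of one function.

The equation $-\Delta u=u^p$ has a positive solution in a domain with a small hole by Coron \cite{Co}, and in any domain with nontrivial $\mathbb Z_2$-homology by Bahri and Coron \cite{BC}. Sign-changing towers of bubbles around a small hole were built by Musso and Pistoia \cite{MP} and, without symmetry, by Ge, Musso and Pistoia \cite{GMP}.

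For the system, Pistoia and Soave \cite{PS} found non-synchronized solutions when $N=3,4$ and there are several holes. For $N\ge5$ the coupling is not Lipschitz, and components may vanish on open sets, called dead cores \cite{GZ,TVY}. In these dimensions Gao, Guo and Zhang \cite{GGZ} recently treated two components and two holes, with one bubble at each hole.

The case of a single hole was studied by Pistoia, Soave and Tavares \cite{PST}, whose work is the closest to ours. They take $N=4$, equal couplings, and a domain symmetric about the centre of a round hole. They construct towers of bubbles, which they call fountains, in which consecutive bubbles belong to different components. They indicate that the arguments of \cite{GMP} can remove the symmetry, and they conjecture that the same result, with the same rates, holds for $N=3$ \cite[Remarks 1.4 and 1.9]{PST}.

This leads to the question: \emph{in a given dimension, which fountains exist, and how many are there?} We answer it for every $N\ge3$. Our assumptions on the domain are the following.
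\begin{itemize}
\item $\Omega$ is a smooth bounded domain containing $0$, and $\Omega_\eps=\Omega\setminus K_\eps$ is a smooth domain.
\item $K_\eps$ is compact, has the same Newtonian capacity as a ball of radius $\eps$, and lies in $\{|x|\le R\eps\}$ for a fixed $R$.
\end{itemize}
In particular, the hole may be a shrinking copy of any fixed smooth shape with connected complement. Let $h$ be the harmonic function in $\Omega$ equal to $|x|^{2-N}$ on $\partial\Omega$, and let $r_\Omega=h(0)^{-1/(N-2)}$. The bubbles
\[
U_{\delta,\xi}(x)=\alpha_N\Big(\frac{\delta}{\delta^2+|x-\xi|^2}\Big)^{\frac{N-2}2},\qquad \alpha_N=(N(N-2))^{\frac{N-2}4},
\]
solve $-\Delta U=U^p$ in $\R^N$.

A \emph{pattern} is a surjective map $\sigma:\{1,\dots,k\}\to\{1,\dots,m\}$, and we put $I_i=\sigma^{-1}(i)$. A \emph{fountain with pattern $\sigma$} is a family of solutions of \eqref{sys}, defined for $\eps$ in a set accumulating at $0$, such that as $\eps\to0$
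\begin{equation}\label{fountain}
u_{i,\eps}=\mu_i^{-\frac{N-2}4}\sum_{j\in I_i}U_{\delta_j,\delta_j\tau_j}+o(1)\quad\text{in }D^{1,2}(\R^N),
\end{equation}
where the parameters $\delta_j>0$ and $\tau_j\in\R^N$ depend on $\eps$ and satisfy
\begin{equation}\label{tower}
\delta_1\to0,\qquad \delta_{j+1}/\delta_j\to0,\qquad \eps/\delta_k\to0,\qquad |\tau_j|\le C.
\end{equation}
Such solutions are not synchronized. We call $\sigma$ \emph{admissible} if
\begin{equation}\label{adm}
|j-n|\ge\frac N{N-2}\qquad\text{whenever } j\ne n\text{ and }\sigma(j)=\sigma(n).
\end{equation}
This means $|j-n|\ge2$ for $N\ge4$, and $|j-n|\ge3$ for $N=3$. For $1\le n<k$ set
\[
\gamma_n=2\min\Big\{1,\frac2{N-2}\Big\}\,|\beta_{\sigma(n)\sigma(n+1)}|\,(\mu_{\sigma(n)}\mu_{\sigma(n+1)})^{-N/4}
\]
if $\sigma(n)\neq\sigma(n+1)$, and $\gamma_n=0$ otherwise. For admissible $\sigma$, let $\Theta=\Theta_\eps\in(0,1)$ be the unique solution of
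\begin{equation}\label{Theta}
\eps=r_\Omega\,(\mu_{\sigma(1)}\mu_{\sigma(k)})^{\frac12}\,\Theta^{\frac2{N-2}}\prod_{n=1}^{k-1}\Big(\frac{\Theta}{\gamma_n|\log\Theta|}\Big)^{\frac2N},
\end{equation}
and define
\begin{equation}\label{rates}
\delta_j^*=r_\Omega\,\mu_{\sigma(1)}^{\frac12}\,\Theta^{\frac1{N-2}}\prod_{n<j}\Big(\frac{\Theta}{\gamma_n|\log\Theta|}\Big)^{\frac2N}.
\end{equation}
Solving \eqref{Theta} asymptotically gives, with constants $d_j>0$,
\[
\delta_j^*=(d_j+o(1))\,\eps^{\frac{N+2(j-1)(N-2)}{2k(N-2)+4}}\,|\log\eps|^{\frac{k+1-2j}{k(N-2)+2}}.
\]

\begin{theorem}\label{main}
Let $N\ge3$ and let $\sigma$ be a pattern.
\begin{enumerate}
\item[(i)] A fountain with pattern $\sigma$ exists if and only if $\sigma$ is admissible. In that case there is one defined for all small $\eps$.
\item[(ii)] Every fountain with pattern $\sigma$ satisfies $\delta_j/\delta_j^*\to1$ and $\tau_j\to0$ for all $j$.
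\item[(iii)] Two fountains with pattern $\sigma$ coincide for all small $\eps$ at which both are defined.
\item[(iv)] If $N=3,4$, fountains are positive for small $\eps$. If $N\ge5$, $L>1$ and $j\notin I_i$, then $u_{i,\eps}\equiv0$ in $\{\delta_j/L\le|x|\le L\delta_j\}$ for small $\eps$.
\end{enumerate}
\end{theorem}

For $N=4$, $\mu_i=1$ and equal couplings, \eqref{rates} gives the rates and constants of \cite{PST}. Thus their condition on the pattern is necessary, and their solutions are the only fountains. If $N\ge4$ or $m\ge3$, the pattern $\sigma(j)\equiv j\pmod m$ is admissible for every $k\ge m$, so the number of non-synchronized solutions tends to infinity as $\eps\to0$. In the remaining case the conjecture of \cite[Remark 1.9]{PST} fails, both for the patterns and for the rates.

\begin{corollary}
If $N=3$ and $m=2$, there are exactly two fountains, with patterns $(1,2)$ and $(2,1)$. Their scales $\delta_1$ and $\delta_2$ have orders $\eps^{3/8}|\log\eps|^{1/4}$ and $\eps^{5/8}|\log\eps|^{-1/4}$. There is no fountain with three or more bubbles.
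\end{corollary}

A second conjecture \cite[Remark 1.7]{PST} states that the system has a positive non-synchronized solution for every negative coupling, in every domain with nontrivial $\mathbb Z_2$-homology. In that form it is false for $N\ge5$.

\begin{theorem}\label{nopos}
For $N\ge5$ there is $b_0=b_0(N)$ with the following property. If $\mu_i^{\frac{N-2}2}(\mu_i\mu_\ell)^{-\frac N4}|\beta_{i\ell}|\ge b_0$ for all $i\ne\ell$, then the system has no positive solution in any smooth bounded domain.
\end{theorem}

This is a variant of the dead core theorem of Tavares, Verzini and Yu \cite{TVY}, which concerns bounded families of solutions in a fixed domain. Here the threshold depends neither on the solution nor on the domain.

Condition \eqref{adm} has a simple origin. Put $e=(\delta_{j+1}/\delta_j)^{(N-2)/2}$. Consecutive bubbles of different components repel each other with strength $e^q|\log e|$. Bubbles of the same component that are $n$ places apart attract each other with strength $e^n$. Repulsion prevails exactly when $n\ge q$.

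To handle the non-Lipschitz coupling we use a reduction by convex minimization followed by a degree argument. This scheme goes back to Bahri \cite{Ba} and Rey \cite{Re}. It was applied to the present system by Ceresa Dussel, Medina and Pistoia \cite{CMP}, for entire solutions with weak coupling. With a fixed coupling and $N\ge5$, a sum of projected bubbles is too rough an approximation of a fountain: it misses the factor $2/(N-2)$ in $\gamma_n$. We therefore truncate each bubble at a level determined by the interactions. This gives an expansion of the reduced equations that holds for all patterns and all scales (Proposition \ref{expansion}), from which both existence and necessity follow. For uniqueness we move the bubbles of a solution by multiplying it by positive functions. The energy is smooth under this operation.

\begin{remark}
We do not settle the second conjecture for $N=3,4$, nor its version for nonnegative solutions when $N\ge5$. Theorem \ref{main} classifies the solutions of the form \eqref{fountain} and makes no claim about other kinds of blow-up.
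\end{remark}

\subsection*{Notations}
We put $\nu=\frac{N-2}2$, $f(t)=(t^+)^p$, $g(t)=|t|^{q-2}t$ and
\[
c_N=(N-2)|\mathbb S^{N-1}|,\qquad c_0=c_N\alpha_N^2,\qquad d\fm=|x|^{-N}dx.
\]
Functions in $H^1_0(\Omega_\eps)$ are extended by zero, and integrals are over $\R^N$ unless stated otherwise. We write $(v,w)=\int\nabla v\cdot\nabla w$ and $\|v\|^2=(v,v)$. The norm of $L^{2N/(N+2)}$ is $\|\cdot\|_*$, and $P$ is the orthogonal projection of $D^{1,2}(\R^N)$ onto $H_0^1(\Omega_\eps)$. The indices $i,\ell$ label components and $j,j',n$ label bubbles. We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ for $a\lesssim b\lesssim a$. We fix $\kappa\in(\frac12,\min\{1,\frac p2\})$.

\section{The ansatz and reduction scheme}

Substituting $\mu_i^{-\nu/2}u_i$ for $u_i$, we are led to
\begin{equation}\label{norm}
-\Delta u_i=f(u_i)-\sum_{\ell\ne i}b_{i\ell}\,g(u_i)|u_\ell|^q,\qquad b_{i\ell}=\mu_i^\nu(\mu_i\mu_\ell)^{-N/4}|\beta_{i\ell}|.
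\end{equation}
Testing with the negative parts shows that solutions of \eqref{norm} are nonnegative. Give $\mathbf H=H^1_0(\Omega_\eps)^m$ the scalar product $\la u,v\ra=\sum_i\mu_i^{-\nu}(u_i,v_i)$, with norm again denoted by $\|\cdot\|$. The solutions are the critical points of the $C^1$ functional
\[
J(u)=\sum_i\mu_i^{-\nu}J_0(u_i)+\frac1q\sum_{i<\ell}\mu_i^{-\nu}b_{i\ell}\int|u_i|^q|u_\ell|^q,\qquad J_0(v)=\frac{\|v\|^2}2-\frac1{2q}\int(v^+)^{2q}.
\]
Its gradient is given by
\[
\la\nabla J(u),v\ra=\sum_i\mu_i^{-\nu}\Big[(\nabla J_0(u_i),v_i)+\sum_{\ell\ne i}b_{i\ell}\int g(u_i)|u_\ell|^qv_i\Big],
\]
and $\nabla J_0$ is Lipschitz on bounded sets.

Fix any pattern $\sigma$, admissible or not. A \emph{tower} is a sequence $\eps\to0$ together with parameters satisfying \eqref{tower}. Our estimates are stated along an arbitrary tower, for small $\eps$. The constants depend only on the data, on the bound for the $\tau_j$, and on constants appearing in the hypotheses. By contradiction, the estimates are therefore uniform on families of parameters in which every sequence is a tower, with a common bound for the $\tau_j$.

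Let $U_j=U_{\delta_j,\delta_j\tau_j}$. The symbol $\partial$ stands for one of the $N+1$ derivatives $\delta_j\,\partial/\partial\delta_j$ (at fixed $\tau_j$) and $\partial/\partial\tau_{j,1},\dots,\partial/\partial\tau_{j,N}$. Let $\cZ_j$ consist of $U_j$ and the functions $\partial U_j$. Put
\[
A_j=\delta_j^\nu,\qquad B_j=\delta_j^{-\nu}(1+|\tau_j|^2)^{-\nu}.
\]
Then $\int U_j^p=c_N\alpha_NA_j$ and
\begin{equation}\label{tails}
\partial U_j=\begin{cases}\alpha_N(\partial B_j+o(B_j))&\text{as }|x|/\delta_j\to0,\\ \alpha_N(\partial A_j+o(A_j))|x|^{2-N}&\text{as }|x|/\delta_j\to\infty.\end{cases}
\end{equation}
The same formulas hold without $\partial$. For $j<n$ set $e_{jn}=e_{nj}=B_jA_n$, and let $e_n=e_{n,n+1}$. Thus $e_{jn}\approx(\delta_n/\delta_j)^\nu\approx e_j\cdots e_{n-1}$.

The repulsive interactions are
\[
F_0=\mu_{\sigma(1)}^{-\nu}h(0)A_1^2,\qquad F_n=\gamma_ne_n^q|\log e_n^q|\quad(1\le n<k),\qquad F_k=\mu_{\sigma(k)}^{-\nu}\eps^{N-2}B_k^2.
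\]
The attractive ones are $T_{jn}=\mu_{\sigma(j)}^{-\nu}e_{jn}$ for $j<n$ with $\sigma(j)=\sigma(n)$. We put $T_{jn}=0$ if $\sigma(j)\ne\sigma(n)$. Define
\[
Q=\sum_{n=0}^kF_n+\sum_{j<n}T_{jn},\qquad \Lambda=|\log Q|,\qquad \rho=(Q/\Lambda)^{1/2}.
\]
Then $Q\to0$, $\rho^2=o(Q)$ and $Q^\kappa=o(\rho)$. Moreover, for $1\le n<k$,
\begin{equation}\label{erho}
e_n^q\lesssim\rho^2,\qquad\text{and}\qquad e_n^q\approx\rho^2\ \text{ if }F_n\approx Q.
\end{equation}
Indeed, either $\sigma(n)=\sigma(n+1)$ and $e_n\lesssim Q$, or $e_n^q|\log e_n^q|\approx F_n\le Q$.

With $\delta_0=1$ and $\delta_{k+1}=\eps$, let
\[
w_j(x)=\min\{|x|/\delta_j,\ \delta_j/|x|\}^\nu,\qquad 0\le j\le k+1.
\]
Then $U_j\approx|x|^{-\nu}w_j$ for $1\le j\le k$. Fix a smooth $\chi$ with $0\le\chi\le1$, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. The truncated bubbles are
\[
W_j=\chi_jPU_j,\qquad \chi_j=\chi(w_j/\rho).
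\]
For each component we write
\[
\cU_i=\sum_{j\in I_i}U_j,\qquad \cS_i=\sum_{j\in I_i}U_j^p,\qquad \cV_i=P\cU_i,\qquad \cW_i=\sum_{j\in I_i}W_j,
\]
and $\cV=(\cV_i)$, $\cW=(\cW_i)$. A function attached to the $j$-th bubble, such as $PZ$ or $\chi_jPZ$ with $Z\in\cZ_j$, is identified with the element of $\mathbf H$ that has it in position $\sigma(j)$ and zeros elsewhere.

Let $E\subset\mathbf H$ be spanned by all the $PZ$ with $Z\in\cZ_j$, $1\le j\le k$, and let $\Pi$ be the orthogonal projection onto $E$. By Lemma \ref{A1}(d) and the separation of scales, the Gram matrix of the $PZ$ is asymptotically block diagonal, with uniformly invertible blocks. We look for solutions of the form
\[
u=\cW^a+\phi,\qquad \cW^a=\cW+\sum_ja_jW_j,\qquad |a_j|\le\rho,\qquad \phi\in E^\perp.
\]

\section{Reduction to a finite dimensional problem}

\subsection{Convexity}
The next lemma takes the place of the usual linear theory.

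\begin{lemma}\label{convex}
There are $r_0,c,C>0$ such that, if $\|u-\cW\|\le r_0$ and $\|u'-\cW\|\le r_0$, then
\[
\la\nabla J(u)-\nabla J(u'),u-u'\ra\ge c\|u-u'\|^2-C\|\Pi(u-u')\|^2.
\]
\end{lemma}

\begin{proof}
The problem $-\Delta v=\lambda U_j^{p-1}v$ in $D^{1,2}(\R^N)$ has discrete spectrum. Its first two eigenvalues are $1$ and $p$, with eigenspaces spanned by $U_j$ and by the $\partial U_j$ respectively \cite{Re,BE}. Hence, for some $\lambda_*<1$,
\[
p\int U_j^{p-1}v^2\le\lambda_*\|v\|^2+C\sum_{Z\in\cZ_j}(v,Z)^2.
\]
We claim that, uniformly for $\|v\|=1$,
\begin{equation}\label{gap}
p\sum_{j\in I_i}\int U_j^{p-1}v^2\le\lambda_*+o(1)+C\sum_{j\in I_i}\sum_{Z\in\cZ_j}(v,Z)^2.
\end{equation}
Given a sequence of such $v$, pass to a subsequence along which the $\tau_j$ converge and $\delta_j^\nu v(\delta_j\cdot)\rightharpoonup v_j$. For fixed $L$ the annuli $\{\delta_j/L<|x|<L\delta_j\}$ are eventually disjoint, so $\sum_j\|v_j\|^2\le1$. The integrals and scalar products in \eqref{gap} converge to those of the $v_j$, and the claim follows from the inequality for one bubble.

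Now let $v=u-u'$. On the segment from $u_i'$ to $u_i$, the values of $f'$ are close to $p\sum_{j\in I_i}U_j^{p-1}$ in $L^{N/2}$ when $r_0$ and $\eps$ are small. So \eqref{gap} gives the asserted inequality for the uncoupled part of $J$. Since $g$ is increasing,
\[
\big(g(u_i)|u_\ell|^q-g(u_i')|u_\ell'|^q\big)v_i\ge-q\big(|u_i'|(|u_\ell|+|u_\ell'|)\big)^{q-1}|v_i||v_\ell|.
\]
We have $(q-1)N/2=q$ and $\|\cW_i\cW_\ell\|_{L^q}\to0$. By H\"older's inequality, the integral of the right side is at least $-C(r_0+o(1))^{q-1}\|v\|^2$. This is absorbed if $r_0$ is small.
\end{proof}

\subsection{Estimates on the remainder term}

\begin{lemma}\label{error}
For $Z\in\cZ_j$, $i\ne\ell$ and $|a_n|\le\rho$,
\[
\|PZ-\chi_jPZ\|\lesssim\rho,\qquad \|\cW_i^{q-1}\cW_\ell^q\|_*\lesssim\rho,\qquad \|\nabla J(\cW^a)\|\lesssim\rho.
\]
Also $\|\nabla J_0(\cV_i)\|\lesssim Q^\kappa$.
\end{lemma}

\begin{proof}
We have $|PZ|\lesssim U_j$, $|\Delta Z|\lesssim U_j^p$ and $|\nabla\chi_j|\lesssim1/|x|$. Therefore
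\[
\|(1-\chi_j)PZ\|^2=\int(1-\chi_j)^2PZ\,(-\Delta Z)+\int|\nabla\chi_j|^2(PZ)^2\lesssim\int_{\{w_j\le2\rho\}}w_j^2\,d\fm\lesssim\rho^2.
\]
For $j\ne n$, \eqref{erho} gives $(w_jw_n)^q\lesssim e_{jn}^q\lesssim\rho^2$. Hence
\[
|x|^{\nu p}\,W_j^{q-1}W_n^q\lesssim\rho^2\,w_j^{-1}\mathbf 1_{\{w_j\ge\rho\}}.
\]
The norm of the right side in $L^{2q/p}(d\fm)$ is $O(\rho)$, which is the second estimate. The bound for $\nabla J_0(\cV_i)$ follows from Lemma \ref{A2}(a). Finally, $\|\cW^a-\cV\|\lesssim\rho$ and $0\le\cW_i^a\le2\cW_i$, so the third estimate follows from the others.
\end{proof}

\begin{lemma}\label{linear}
Let $Z\in\cZ_j$ and $i=\sigma(j)$. Put $c_Z=1-p$ if $Z=U_j$, and $c_Z=0$ otherwise.
\begin{enumerate}
\item[(a)] If $v,v'\in H^1_0(\Omega_\eps)$ are within distance $r\le1$ of $\cV_i$, then
\[
(\nabla J_0(v)-\nabla J_0(v'),PZ)=c_Z(v-v',PZ)+O\big((\rho+r)\|v-v'\|\big).
\]
\item[(b)] If $u=\cW+\phi$ and $\|\phi\|\to0$, then
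\[
\la\nabla J(u),W_j\ra=(1-p)\la\phi,PU_j\ra+o(\|\phi\|+\rho).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $V\ge0$ we have $V|f'(V+\psi)-f'(V)|\lesssim V^{p-1}|\psi|+|\psi|^p$, as one sees by separating the cases $|\psi|\le V/2$ and $|\psi|>V/2$. Since $|PZ|\lesssim\cV_i$, Lemma \ref{A2}(a) gives
\[
\|f'(\cV_i+\psi)PZ-f'(U_j)Z\|_*\lesssim\rho+\|\psi\|\qquad\text{for }\|\psi\|\le1.
\]
Integrate along the segment from $v'$ to $v$, and use $f'(U_j)Z=-(1-c_Z)\Delta Z$.

(b) By (a) and Lemma \ref{error},
\[
(\nabla J_0(u_i),W_j)=(1-p)(u_i-\cV_i,PU_j)+O\big(Q^\kappa+(\rho+\|\phi\|)^2\big).
\]
Here $\cV_i$ may be replaced by $\cW_i$, because
\[
(\cV_i-\cW_i,PU_j)=\sum_{n\in I_i}\int(1-\chi_n)PU_n\,U_j^p\lesssim\rho^{2q}+Q=o(\rho).
\]
By Lemma \ref{A1}(e), each coupling term is bounded by a multiple of
\[
\int(\cW_i+|\phi_i|)^q(\cW_\ell+|\phi_\ell|)^q\lesssim Q+\|\phi\|^q.\qedhere
\]
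\end{proof}

\subsection{The nonlinear problem}

\begin{proposition}\label{reduction}
For $|a_j|\le\rho$ there is a unique $\phi\in E^\perp$ with $\|\phi\|\le r_0/2$ such that $u=\cW^a+\phi$ satisfies $\nabla J(u)\in E$. We have $\|\phi\|\lesssim\rho$, and for fixed $\eps$ the function $u$ depends continuously on $(a,\delta,\tau)$. If $\la\nabla J(u),\chi_jPZ\ra=0$ for all $j$ and all $Z\in\cZ_j$, then $\nabla J(u)=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{convex}, $\phi\mapsto J(\cW^a+\phi)$ is strictly convex on the closed ball of radius $r_0/2$ in $E^\perp$. It is continuous, so it has a unique minimizer $\phi$. Comparison with $t\phi$, $t<1$, gives $\la\nabla J(u),\phi\ra\le0$. Hence $c\|\phi\|^2\le-\la\nabla J(\cW^a),\phi\ra$, and $\|\phi\|\lesssim\rho$. So the minimizer is interior, and $\nabla J(u)\in E$. Uniqueness follows from Lemma \ref{convex}.

Mark with a prime the objects associated with nearby parameters, and put $\tilde u=(\cW^{a})'+(1-\Pi')\phi$. Lemma \ref{convex} gives $c\|u'-\tilde u\|\le\|(1-\Pi')\nabla J(\tilde u)\|$. As the parameters converge, $\tilde u\to u$ and $\Pi'\to\Pi$, so $u'\to u$.

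The last assertion holds because the products $\la PZ',\chi_jPZ\ra$ differ by $O(\rho)$ from the entries of the Gram matrix.
\end{proof}

\section{Expansion of the reduced equations}

\begin{proposition}\label{expansion}
Let $u=\cW+\phi$ with $\|\phi\|\lesssim\rho$ and $|\la\nabla J(u),\phi\ra|\lesssim\rho^2$. Then, for every $j$ and $\partial$,
\[
\frac1{c_0}\la\nabla J(u),\chi_jP\partial U_j\ra=\Big(F_{j-1}-\sum_{n<j}T_{nj}\Big)\partial\log A_j+\Big(F_j-\sum_{n>j}T_{jn}\Big)\partial\log B_j+o(Q).
\]
\end{proposition}

We split the proof into three lemmas, in which $i=\sigma(j)$, $Z=\partial U_j$ and $Y=\chi_jPZ$.

\begin{lemma}\label{scalar}
If $\|u-\cW\|\lesssim\rho$, then
\[
(\nabla J_0(u_i),Y)=c_0\Big[h(0)A_j\partial A_j+\eps^{N-2}B_j\partial B_j-\sum_{n\in I_i\setminus\{j\}}\partial e_{jn}\Big]+o(Q).
\]
\end{lemma}

\begin{proof}
By Lemmas \ref{error} and \ref{linear}(a), the left side is $(\nabla J_0(\cV_i),PZ)+O(\rho^2)$. With $H_n=U_n-PU_n$, Lemma \ref{A2}(b) gives
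\[
(\nabla J_0(\cV_i),PZ)=\int f'(U_j)Z\,\Big[H_j-\sum_{n\in I_i\setminus\{j\}}(U_n-H_n)\Big]+o(Q).
\]
For $n\ne j$, Lemma \ref{A1}(b) yields $\int U_j^pH_n\lesssim A_jA_n+\eps^{N-2}B_jB_n=o(Q)$.

For $n<j$, rescale by $\delta_j$ and use dominated convergence together with $\int f'(U_j)Z=c_N\alpha_N\partial A_j$. This gives
\[
\int f'(U_j)Z\,U_n=c_0\,\partial e_{jn}+o(e_{jn}).
\]
For $n>j$ the integral equals $\int U_n^pZ$. Rescaling by $\delta_n$ and using \eqref{tails} gives the same formula.

Finally, let $v_\eps$ and $\lambda_\eps$ be the capacitary potential and measure from the Appendix. The part of $\int U_j^p(H_j+B_jv_\eps)$ outside $\Omega$ is $O(\delta_j^N+\eps^{N-2})=o(Q)$. So, by Lemma \ref{A1}(c),
\[
\int f'(U_j)Z\,H_j=\alpha_NA_j\int_\Omega f'(U_j)Z\,h+\alpha_NB_j\int(-\Delta Z)\,v_\eps+o(Q).
\]
The first integral on the right is $c_N\alpha_Nh(0)\partial A_j+o(A_j)$. The second equals
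\[
c_N\int Z\,d\lambda_\eps=c_N\alpha_N\eps^{N-2}(\partial B_j+o(B_j)).\qedhere
\]
\end{proof}

When $q<2$, the bound $\|\phi\|\lesssim\rho$ is not enough to replace $u$ by $\cW$ in the coupling terms. This is the reason for the second hypothesis of Proposition \ref{expansion}.

\begin{lemma}\label{replace}
Let $u$ be as in Proposition \ref{expansion}. If $i\ne\ell$ and $|y|\lesssim\cW_i$, then
\[
\int g(u_i)|u_\ell|^q\,y=\int\cW_i^{q-1}\cW_\ell^q\,y+O(\rho^2).
\]
\end{lemma}

\begin{proof}
Let $\omega_i=(g(u_i)-g(\cW_i))\phi_i\ge0$. By Lemma \ref{error} and H\"older's inequality,
\begin{equation}\label{c1}
\int|u_\ell|^q\,\cW_i^{q-1}|\phi_i|\lesssim\int(\cW_\ell^q+|\phi_\ell|^q)\cW_i^{q-1}|\phi_i|\lesssim\rho^2+\rho^{q+1}\lesssim\rho^2.
\end{equation}
Both $\la\nabla J(u),\phi\ra$ and $(\nabla J_0(u_i),\phi_i)$ are $O(\rho^2)$. With \eqref{c1}, this shows that the sum $\sum_{i\ne\ell}\mu_i^{-\nu}b_{i\ell}\int|u_\ell|^q\omega_i$ is $O(\rho^2)$. Its terms are nonnegative, so for all $i\neq\ell$
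\begin{equation}\label{c2}
\int|u_\ell|^q\omega_i\lesssim\rho^2,\qquad \int\cW_i^q\omega_\ell\lesssim\int(|u_i|^q+|\phi_i|^q)\,\omega_\ell\lesssim\rho^2+\rho^{q+1}.
\end{equation}
Next,
\[
\cW_i\,|g(u_i)-g(\cW_i)|\lesssim\cW_i^{q-1}|\phi_i|+\omega_i,\qquad \big||u_\ell|^q-\cW_\ell^q\big|\lesssim\cW_\ell^{q-1}|\phi_\ell|+\omega_\ell.
\]
The first inequality is the mean value theorem if $|\phi_i|\le\cW_i/2$, and is immediate otherwise. The second follows from the convexity of $|t|^q$. Thus the difference of the two integrands is bounded by a multiple of
\[
|u_\ell|^q\big(\cW_i^{q-1}|\phi_i|+\omega_i\big)+\cW_i^q\big(\cW_\ell^{q-1}|\phi_\ell|+\omega_\ell\big).
\]
Now apply \eqref{c1}, \eqref{c2} and Lemma \ref{error}.
\end{proof}

\begin{lemma}\label{neck}
We have
\[
\mu_i^{-\nu}\sum_{\ell\ne i}b_{i\ell}\int\cW_i^{q-1}\cW_\ell^q\,Y=c_0\big[\mathbf 1_{j>1}F_{j-1}\,\partial\log A_j+\mathbf 1_{j<k}F_j\,\partial\log B_j\big]+o(Q).
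\]
\end{lemma}

\begin{proof}
It suffices to argue along subsequences on which all the ratios $F_n/Q$ converge. Call $n\in\{1,\dots,k-1\}$ \emph{active} if the limit is positive. The integrand is bounded by a multiple of $\sum_{n\in I_i,\,n'\in I_\ell}(W_nW_{n'})^q$. By Lemma \ref{A1}(e), a term of this sum has integral $o(Q)$ unless its two indices are consecutive and the smaller one is active.

Let $n$ be active, so that $e_n^q\approx\rho^2$. In the neck $\delta_{n+1}<|x|<\delta_n$, the product $w_nw_{n+1}$ is a constant $e\approx e_n$. Outside the neck, $\int(W_nW_{n+1})^q\lesssim e_n^q$. Inside it, $W_nW_{n+1}$ vanishes unless
\[
\max\{\rho,e\}\le w_n\le\min\{1,e/\rho\}.
\]
In the variable $\log w_n$ this is an interval of length
\[
\min\{\log(1/e),\log(e/\rho^2)\}=\theta|\log e_n|+O(1),\qquad \theta=\min\{1,q-1\}.
\]
Remove a piece of length $\log\Lambda$ at each end, and call $\cA_n$ the remaining annulus. Then
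\[
\fm(\cA_n)=\frac{|\mathbb S^{N-1}|}\nu\,\theta\,|\log e_n|\,(1+o(1)),\qquad \int_{\R^N\setminus\cA_n}(W_nW_{n+1})^q\lesssim\rho^2\log\Lambda=o(Q).
\]
Consequently, up to $o(Q)$, we need only integrate over the sets $\cA_n$ with $n$ active and $\{\sigma(n),\sigma(n+1)\}=\{i,\ell\}$.

On $\cA_n$, both $w_n$ and $w_{n+1}$ lie in $[\Lambda\rho,1/\Lambda]$. In particular $\chi_n=\chi_{n+1}=1$. By \eqref{erho}, $e_{n\pm1}\lesssim e_n\approx w_nw_{n+1}$ whenever $e_{n\pm1}$ is defined. Hence $w_{j'}\lesssim w_n^2w_{n+1}$ for $j'<n$, and $w_{j'}\lesssim w_nw_{n+1}^2$ for $j'>n+1$. So every other bubble is $o(\min\{U_n,U_{n+1}\})$ on $\cA_n$. Using also \eqref{tails} and Lemma \ref{A1}(b), we get, uniformly on $\cA_n$,
\[
\cW_{\sigma(n)}=(1+o(1))\alpha_NB_n,\qquad \cW_{\sigma(n+1)}=(1+o(1))\alpha_NA_{n+1}|x|^{2-N}.
\]
If $j\notin\{n,n+1\}$, then $Y=o(\cW_i)$ on $\cA_n$, and the contribution is $o(Q)$. If $j\in\{n,n+1\}$, then $Y=(\partial\log e_n+o(1))\cW_i$, and
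\[
\int_{\cA_n}\cW_i^{q-1}\cW_\ell^q\,Y=\alpha_N^{2q}e_n^q\,\fm(\cA_n)\,\partial\log e_n+o(Q)=2\theta c_0\,e_n^q|\log e_n^q|\,\partial\log e_n+o(Q).
\]
Here we used $\alpha_N^{2q-2}=N(N-2)$. Since $2\theta\mu_i^{-\nu}b_{i\ell}=\gamma_n$, and $F_n=o(Q)$ for inactive $n$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{expansion}]
Combine the three lemmas, taking $y=Y$ in Lemma \ref{replace}. Note that $A_j^2=o(Q)$ for $j>1$, and $\eps^{N-2}B_j^2=o(Q)$ for $j<k$.
\end{proof}

\section{Proof of the main results}

\subsection{Existence}\label{s:ex}
Let $\sigma$ be admissible, and take $\delta_j=\delta_j^*\exp(s_j)$ with $(s,\tau)$ in a bounded set. By \eqref{Theta} and \eqref{rates}, $F_n/\Theta\to\Phi_n$ uniformly, where
\begin{gather*}
\Phi_0=\exp(2\nu s_1),\qquad \Phi_k=\frac{\exp(-2\nu s_k)}{(1+|\tau_k|^2)^{2\nu}},\\
\Phi_n=\frac{\exp(\frac N2(s_{n+1}-s_n))}{(1+|\tau_n|^2)^{N/2}}\quad(1\le n<k).
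\end{gather*}
Admissibility gives $T_{jn}\lesssim(\Theta/|\log\Theta|)^{(n-j)/q}=o(\Theta)$. So $Q\approx\Theta$, and the conclusion of Proposition \ref{expansion} becomes
\begin{equation}\label{Psi}
\la\nabla J(u),\chi_jP\partial U_j\ra=c_0\Theta\,\big(\partial\Psi(s,\tau)+o(1)\big),\qquad \Psi=\frac{\Phi_0+\Phi_k}2+\frac1q\sum_{n=1}^{k-1}\Phi_n.
\end{equation}
We have
\[
\partial_{s_j}\Psi=\nu(\Phi_{j-1}-\Phi_j),\qquad \nabla_{\tau_j}\Psi=-\frac{2\nu\,\Phi_j\,\tau_j}{1+|\tau_j|^2},
\]
and $\Psi(\cdot,0)$ has positive definite Hessian. Hence the origin is the only critical point of $\Psi$. It is nondegenerate, since the Hessian there is positive in $s$, negative in $\tau$, and has no mixed terms.

Let $X$ be the set where $|\hat a_j|,|s_j|,|\tau_j|\le1$ for all $j$. For a point of $X$, let $u$ be given by Proposition \ref{reduction} with $a=\rho\hat a$. Then $\|u-\cW\|\lesssim\rho$, and Lemma \ref{linear}(b) gives
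\[
\rho^{-1}\la\nabla J(u),W_j\ra=(1-p)\mu_{\sigma(j)}^{-\nu}\|U_{1,0}\|^2\,\hat a_j+o(1).
\]
In particular $\la\nabla J(u),u-\cW\ra=\sum_ja_j\la\nabla J(u),W_j\ra=O(\rho^2)$, so \eqref{Psi} applies. Therefore the continuous map
\[
(\hat a,s,\tau)\longmapsto\Big(\rho^{-1}\la\nabla J(u),W_j\ra,\ \Theta^{-1}\la\nabla J(u),\chi_jP\partial U_j\ra\Big)_{j,\partial}
\]
converges uniformly on $X$ to a map whose only zero is the origin, and this zero is nondegenerate. For small $\eps$ its Brouwer degree is $\pm1$, so it has a zero in $X$. By Proposition \ref{reduction}, the corresponding $u$ solves \eqref{norm}. These solutions form a fountain with pattern $\sigma$.

\subsection{Necessity of \eqref{adm} and the rates}\label{s:nec}
Let $u$ be a fountain with an arbitrary pattern $\sigma$, taken along an arbitrary sequence $\eps\to0$ and normalized as in \eqref{norm}. Minimize $\|u-\cV\|$ over the parameters for which $\log\delta_j$ and $\tau_j$ differ by at most $1$ from the given ones. The minimum tends to $0$. Rescaling by each $\delta_j$ and taking weak limits, we see that the minimizing values of $\log\delta_j$ and $\tau_j$ differ from the given ones by $o(1)$. We adopt these new parameters. As the minimum is interior, $\la u-\cV,P\partial U_j\ra=0$ for all $j$ and $\partial$.

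Put $\phi=u-\cW$. Then $\la\phi,P\partial U_j\ra=O(\rho)$ by Lemma \ref{error}, and $\la\phi,PU_j\ra=o(\|\phi\|+\rho)$ by Lemma \ref{linear}(b). Lemma \ref{convex}, with $u'=\cW$, gives $\|\phi\|^2\lesssim\rho^2+o(\|\phi\|^2)+\rho\|\phi\|$. Hence
\begin{equation}\label{close}
\|u-\cW\|\lesssim\rho,
\end{equation}
and Proposition \ref{expansion} applies with left side zero. For $\partial=\delta_j\partial/\partial\delta_j$ we have $\partial\log A_j=-\partial\log B_j=\nu$. Summing these equations over $j\le n$, we obtain the balance law
\begin{equation}\label{balance}
F_n=F_0+\sum_{j\le n<j'}T_{jj'}+o(Q),\qquad n=1,\dots,k.
\end{equation}

Suppose that $T_{jj'}\approx Q$ along a subsequence, for some $j<j'$. Then \eqref{balance} gives $F_n\approx Q$ for $j\le n<j'$. By \eqref{erho},
\[
\rho^2\Lambda=Q\approx T_{jj'}\approx e_j\cdots e_{j'-1}\approx\rho^{2(j'-j)/q}.
\]
This is impossible, because $\Lambda\approx|\log\rho|$ is not comparable to any power of $\rho$. So all the $T_{jj'}$ are $o(Q)$, and \eqref{balance} yields
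\begin{equation}\label{equal}
F_n=(1+o(1))F_0\approx Q\qquad\text{for all }n.
\end{equation}
Now $e_n\approx\rho^{2/q}$ for every $1\le n<k$. If $j<j'$ and $\sigma(j)=\sigma(j')$, it follows that $\rho^{2(j'-j)/q}\approx T_{jj'}=o(\rho^2\Lambda)$. This forces $j'-j\ge q$. Thus $\sigma$ is admissible, and (i) is proved.

The equations for the derivatives in $\tau_j$ read $F_j\tau_j/(1+|\tau_j|^2)=o(Q)$, so $\tau_j\to0$. By the definition of the $F_n$ and by \eqref{equal}, up to factors $1+o(1)$,
\[
\delta_1=r_\Omega\mu_{\sigma(1)}^{\frac12}F_0^{\frac1{N-2}},\qquad \frac{\delta_{n+1}}{\delta_n}=\Big(\frac{F_0}{\gamma_n|\log F_0|}\Big)^{\frac2N},\qquad \frac\eps{\delta_k}=\mu_{\sigma(k)}^{\frac12}F_0^{\frac1{N-2}}.
\]
Multiplying these relations shows that $F_0$ satisfies \eqref{Theta} up to a factor $1+o(1)$. The right side of \eqref{Theta}, divided by $\Theta^{2/(N-2)}$, is increasing in $\Theta$. Hence $F_0/\Theta\to1$, and (ii) follows.

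\subsection{Uniqueness}
Let $u$ and $u^*$ be fountains with pattern $\sigma$ along the same sequence $\eps\to0$. By (ii), $\|u-u^*\|\to0$. Each satisfies \eqref{close} with its own parameters, and for both $Q\approx\Theta$. We use the parameters of $u$ found in Subsection \ref{s:nec}.

For $\zeta=(s,t)\in\R^k\times(\R^N)^k$ with $|\zeta|\le1$, a superscript $\zeta$ marks the objects built with the parameters $(\delta_j\exp(s_j),\tau_j+t_j)$. Define
\[
M_i=\cU_i^\zeta/\cU_i\approx1,\qquad u^\zeta=(M_iu_i)_i,\qquad \cJ(\zeta)=J(u^\zeta).
\]
The function $\cJ$ is smooth, and $\nabla\cJ(0)=0$. Since $\|\nabla J_0(u_i)\|\lesssim\rho$, testing the $i$-th equation with $|v|$ gives
\begin{equation}\label{dual}
\int u_i^{q-1}u_\ell^q\,|v|\lesssim\rho\|v\|\qquad\text{for }v\in H^1_0(\Omega_\eps),\ \ell\ne i.
\end{equation}
The same bound holds for $u^*$ and for $u^\zeta$. Lemma \ref{replace} with $y=\cW_i$, together with \eqref{dual} for $v=u_i-\cW_i$, also gives $\int u_i^qu_\ell^q\lesssim Q$.

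\smallskip
\emph{Step 1. Let $i=\sigma(j)$, and let $\eta$ be either $Z^\zeta/\cU_i$ with $Z\in\cZ_j$, or $(M_i-1)/|\zeta|$. Then}
\begin{equation}\label{transport}
\|\eta u_i-P(\eta\,\cU_i)\|\lesssim\rho.
\end{equation}
We first note that
\[
|\eta|\lesssim1,\qquad |x||\nabla\eta|+|x|^2|\Delta\eta|\lesssim\varpi:=\min\{1,\ |x|/\delta_k,\ \delta_1/|x|\}.
\]
For $|x|\le\delta_1$ this follows from $|\nabla^rZ^\zeta|\lesssim U_j(\delta_j+|x|)^{-r}$, $r\le2$. For $|x|\ge\delta_1$, multiply numerator and denominator by $|x|^{N-2}$, and use $|\nabla^r(|x|^{N-2}Z^\zeta)|\lesssim A_j\delta_j|x|^{-1-r}$ for $r=1,2$. The function $(M_i-1)/|\zeta|$ is an average of bounded combinations of functions of the first kind, so it obeys the same bounds.

Let $y=u_i-\cU_i=(u_i-\cV_i)-\sum_{n\in I_i}H_n$. For $v\in H^1_0(\Omega_\eps)$, integration by parts and Hardy's inequality give
\[
(\eta y,v)=(u_i-\cV_i,\eta v)+\int y\,(2\nabla\eta\cdot\nabla v+v\Delta\eta)\lesssim\Big(\rho+\sum_n\big\|\varpi H_n/|x|\big\|_{L^2}\Big)\|v\|.
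\]
We have $\varpi^2\le(\delta_1/|x|)^{1/2}$ and $\varpi^2\le(|x|/\delta_k)^{1/2}$. So, by Lemma \ref{A1}(b),
\[
\big\|\varpi H_n/|x|\big\|_{L^2}^2\lesssim Q\int\varpi^2(w_0^2+w_{k+1}^2)\,d\fm\lesssim Q\big(\delta_1^{1/2}+(\eps/\delta_k)^{1/2}\big)\lesssim Q^{1+\frac1{2N-4}}\lesssim\rho^2.
\]
This proves \eqref{transport}. In particular $\|u^\zeta-\cV^\zeta\|\lesssim\rho$.

\smallskip
\emph{Step 2. We have $\|\nabla J(u^\zeta)\|\lesssim\rho|\zeta|$.}
At a given point, let $U_n$ be the largest of the bubbles in $\cU_i$. Write $\cU_i^\zeta=U_n^\zeta(1+z)$. The function $z$ is bounded, and its $\zeta$-derivatives are $O(z)$. Hence, for $r>1$ and $|\alpha|\le3$,
\begin{equation}\label{der}
\Big|\partial_\zeta^\alpha\Big((\cU_i^\zeta)^r-\sum_{j\in I_i}(U_j^\zeta)^r\Big)\Big|\lesssim U_n^{r-1}\sum_{j\in I_i\setminus\{n\}}U_j.
\end{equation}
For $r=p$, the right side has $\|\cdot\|_*$-norm $O(Q^\kappa)$, as in the proof of Lemma \ref{A2}(a). In $H^{-1}(\Omega_\eps)$, we have
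\begin{align*}
-\Delta(u_i^\zeta-u_i)&=\cS_i^\zeta-\cS_i+O(\rho|\zeta|),\\
f(u_i^\zeta)-f(u_i)&=(M_i^p-1)f(u_i)=f(\cU_i^\zeta)-f(\cU_i)+O(\rho|\zeta|).
\end{align*}
The first line is \eqref{transport} with $\eta=(M_i-1)/|\zeta|$. The second uses $\|f(u_i)-f(\cU_i)\|_*\lesssim\rho$, which follows from \eqref{close} and Lemma \ref{A2}(a). By \eqref{der}, the two right sides differ by $O(\rho|\zeta|)$. By \eqref{dual}, the coupling terms of $u^\zeta$ and $u$ also differ by $O(\rho|\zeta|)$. Since $\nabla J(u)=0$, the claim follows.

\smallskip
\emph{Step 3. If $\zeta\to0$, then $|\nabla\cJ(\zeta)|\gtrsim\Theta|\zeta|$.}
By Steps 1 and 2, Proposition \ref{expansion} applies to $u^\zeta$ with the shifted parameters, for all $|\zeta|\le1$. Moreover,
\begin{equation}\label{dJ}
\partial\cJ(\zeta)=\big\la\nabla J(u^\zeta),(\partial U_j^\zeta/\cU_i)\,u_i\big\ra=\la\nabla J(u^\zeta),\chi_j^\zeta P\partial U_j^\zeta\ra+O(\rho^2),\qquad i=\sigma(j).
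\end{equation}
By \eqref{Psi} and (ii), $\Theta^{-1}\nabla\cJ\to c_0\nabla\Psi$ uniformly on $\{|\zeta|\le1\}$. We show that the derivatives of $\cJ$ of orders $1$ to $3$ are $O(\Theta)$. Then the Hessians converge too, by the Arzel\`a--Ascoli theorem, and the claim follows from the nondegeneracy of $D^2\Psi(0)$.

The derivatives of the coupling terms are bounded by $C\int u_i^qu_\ell^q\lesssim Q$. For the other terms, let $y=u_i/\cU_i$ and $G(t)=t^2/2-t^{2q}/(2q)$. Since $u_i^\zeta=\cU_i^\zeta y$ and $-\Delta\cU_i^\zeta=\cS_i^\zeta$,
\begin{align*}
J_0(u_i^\zeta)={}&\frac12\int(\cU_i^\zeta)^2|\nabla y|^2+\int(\cU_i^\zeta)^{2q}\big(G(y)-G(1)\big)\\
&+\frac12\int\cU_i^\zeta\big(\cS_i^\zeta-f(\cU_i^\zeta)\big)y^2+G(1)\int(\cU_i^\zeta)^{2q}.
\end{align*}
Here $y$ does not depend on $\zeta$. From $\|u_i-\cU_i\|^2\lesssim Q$ and the Hardy and Sobolev inequalities,
\[
\int\cU_i^2|\nabla y|^2+\int\cU_i^{2q}\big(|y-1|^2+|y-1|^{2q}\big)\lesssim Q.
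\]
As $G'(1)=0$, this bounds the derivatives of the first two integrals. For the last two, use \eqref{der}, the inequality $y^2\le2+2(y-1)^2$, and $\int U_n^pU_j\lesssim Q$ for distinct $j,n\in I_i$. Recall also that $\int(U_j^\zeta)^{2q}$ is constant.

\smallskip
\emph{Step 4. Conclusion.}
Consider the map $\zeta\mapsto(\la u^*-u^\zeta,P\partial U_j\ra)_{j,\partial}$. Its value at $0$ is $o(1)$. By \eqref{transport}, its differential is minus the Gram matrix of the $P\partial U_j$, up to $O(|\zeta|)+o(1)$. So it has a zero $\zeta\to0$. For this $\zeta$ let $v=u^*-u^\zeta$, so that $\|v\|\to0$.

Let $Z\in\cZ_j$, $i=\sigma(j)$ and $\eta=Z^\zeta/\cU_i^\zeta$. By \eqref{transport}, $\|\eta u_i^\zeta-PZ^\zeta\|\lesssim\rho$. Subtracting $\la\nabla J(u^\zeta),\eta u_i^\zeta\ra$ from $\la\nabla J(u^*),\eta u_i^*\ra=0$, we get
\begin{align*}
-\mu_i^\nu\la\nabla J(u^\zeta),\eta u_i^\zeta\ra={}&(\nabla J_0(u_i^*),\eta v_i)+(\nabla J_0(u_i^*)-\nabla J_0(u_i^\zeta),\eta u_i^\zeta)\\
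&+\sum_{\ell\ne i}b_{i\ell}\int\eta\,\big((u_i^*u_\ell^*)^q-(u_i^\zeta u_\ell^\zeta)^q\big).
\end{align*}
The first term on the right is $O(\rho\|v\|)$, and the second is computed by Lemma \ref{linear}(a). For the third, let $\bar u$ be, at each point, whichever of $u^*$ and $u^\zeta$ has the larger product of components $i$ and $\ell$. Then
\[
\big|(u_i^*u_\ell^*)^q-(u_i^\zeta u_\ell^\zeta)^q\big|\le q(\bar u_i\bar u_\ell)^{q-1}\big(\bar u_\ell|v_i|+\bar u_i|v_\ell|+|v_i||v_\ell|\big).
\]
By \eqref{dual}, the integral of this is $O(\rho\|v\|+\|v\|^2)$. Therefore
\begin{equation}\label{diff}
-\la\nabla J(u^\zeta),\eta u_i^\zeta\ra=c_Z\la v,PZ^\zeta\ra+O\big((\rho+\|v\|)\|v\|\big).
\end{equation}
With $Z=U_j$ and Step 2, this gives $\la v,PU_j\ra=O(\rho|\zeta|)+o(\|v\|)$. By the choice of $\zeta$, the same bound holds for $\|\Pi v\|$. Lemma \ref{convex} and Step 2 then yield $\|v\|\lesssim\rho|\zeta|$. With $Z=\partial U_j$, \eqref{diff} and \eqref{dJ} give
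\[
|\nabla\cJ(\zeta)|\lesssim\rho^2|\zeta|=o(\Theta)|\zeta|.
\]
By Step 3, $\zeta=0$ for small $\eps$. Hence $v=0$ and $u^*=u$. This proves (iii).

\subsection{Positivity and dead cores}
Each component of a solution satisfies $-\Delta u_i\le u_i^p$. By the Brezis--Kato argument it is bounded, and hence $C^1$ up to the boundary. If $N\le4$, then $q\ge2$, and the strong maximum principle shows that nontrivial components are positive.

Let $N\ge5$, so that $1<q<2$, and let $j\notin I_i$. The rescaled components $\delta_j^\nu u_\ell(\delta_j\cdot)$ converge in $L^{2q}_{\rm loc}(\R^N\setminus\{0\})$. The limit is $U_{1,0}$ if $\ell=\sigma(j)$, and $0$ otherwise. Strong convergence makes the local Brezis--Kato bounds uniform, so by the equations the convergence is locally uniform. Thus, on $\{1/(2L)\le|x|\le2L\}$, the function $v=\delta_j^\nu u_i(\delta_j\cdot)$ tends uniformly to $0$ and satisfies $\Delta v\ge cv^{q-1}$ with a fixed $c>0$.

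For small $c'>0$, the function $\bar v=c'|x-x_0|^{2/(2-q)}$ satisfies $\Delta\bar v\le c\bar v^{q-1}$. For $1/L\le|x_0|\le L$, compare $v$ with $\bar v$ on the ball of centre $x_0$ and radius $1/(2L)$. This gives $v(x_0)=0$ for small $\eps$, uniformly in $x_0$, and completes the proof of Theorem \ref{main}.\qed

\begin{proof}[Proof of Theorem \ref{nopos}]
Let $u$ be a nontrivial solution of \eqref{norm} in a smooth bounded domain, with all $b_{i\ell}\ge b_0$. After translating, rescaling and relabelling, we may assume $0\le u_i\le1=u_1(0)$ for all $i$. We show that $v=u_2$ vanishes at $0$. Extended by zero, the two functions satisfy
\[
-\Delta u_1\le1,\qquad -\Delta v+b_0u_1^qv^{q-1}\le v\qquad\text{in }\R^N.
\]
Let $r\le1$, let $S(r)=\sup_{|x|<r}v$, and write $[\,\cdot\,]_r$ for the average over $\{|x|<r\}$. The first inequality gives $[1-u_1]_r\le r^2$. So $u_1\ge1/2$ on this ball outside a set of relative measure at most $2r^2$. Testing the second inequality with a cut-off function gives
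\[
b_0\,[u_1^qv^{q-1}]_r\le Cr^{-2}S(2r).
\]
Also $S(r/2)\le C[v]_r$, by the local maximum principle. Splitting $[v]_r$ according to whether $u_1<1/2$ or not, we obtain
\[
S(r/2)\le C_0\Big(r^2+\frac{S(2r)^{2-q}}{b_0r^2}\Big)S(2r),\qquad C_0=C_0(N).
\]
Choose $r_1\le1$ with $(2C_0r_1^2)^{2-q}\le4^{-4}$. Put $b_0=r_1^{-4}$ and $r_{n+1}=r_n/4$. By induction, $S(2r_n)^{2-q}\le b_0r_n^4$ for all $n$. Hence $v(0)=0$, and $u$ is not positive.
\end{proof}

\appendix
\section{Asymptotic estimates}

Let $v_\eps$ be the capacitary potential of $K_\eps$. It equals $1$ on $K_\eps$, and $v_\eps(x)=\int|x-y|^{2-N}d\lambda_\eps(y)$ for a positive measure $\lambda_\eps$ on $K_\eps$ of mass $\eps^{N-2}$. In particular $v_\eps\lesssim\min\{1,(\eps/|x|)^{N-2}\}$. Set
\[
H_j=U_j-PU_j,\qquad D_j=H_j+\sum_{n\in I_{\sigma(j)}\setminus\{j\}}U_n.
\]

\begin{lemma}\label{A1}
Let $Z\in\cZ_j$.
\begin{enumerate}
\item[(a)] If $0\le n<n'\le k+1$, $\lambda=(\delta_{n'}/\delta_n)^\nu$ and $s,t>0$, then $w_nw_{n'}\le\lambda$. The integral $\int w_n^sw_{n'}^t\,d\fm$ is $O(\lambda^{\min\{s,t\}})$ if $s\ne t$, and $O(\lambda^s|\log\lambda|)$ if $s=t$.
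\item[(b)] We have $0\le H_j\le U_j$, $|PZ|\lesssim PU_j$, $|Z-PZ|\lesssim H_j$, and
\[
H_j\lesssim A_j+\eps^{N-2}B_j|x|^{2-N},\qquad |x|^\nu H_j\lesssim Q^{1/2}(w_0+w_{k+1}).
\]
Moreover $H_j=o(U_j)$ uniformly on $\{\delta_k\le|x|\le\delta_1\}$.
\item[(c)] In $\Omega$, $\ |H_j-\alpha_N(A_jh+B_jv_\eps)|\le o(A_j)+o(B_j)v_\eps+C\eps^{N-2}B_j$.
\item[(d)] For $0<s<q$, $\int U_j^{2q-s}D_j^s\lesssim Q^s$. In particular $\|Z-PZ\|^2\lesssim Q$.
\item[(e)] $\int(U_jU_n)^q$ is $o(Q)$ if $|j-n|\ge2$. It is $O(F_j)$ if $n=j+1$ and $\sigma(j)\ne\sigma(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), integrate in $\log|x|$ over the three regions determined by $\delta_{n'}$ and $\delta_n$.

The first three bounds in (b) follow from the maximum principle, since $|Z|\lesssim U_j$ and $|\Delta Z|\lesssim U_j^p$. The function $H_j$ is harmonic in $\Omega_\eps$ and equals $U_j$ elsewhere. We have $U_j\lesssim B_j$ everywhere and $U_j\lesssim A_j|x|^{2-N}$. Hence $H_j\lesssim A_j+B_jv_\eps$ in $\Omega$, and
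\[
|x|^\nu H_j\lesssim A_jw_0+\eps^\nu B_jw_{k+1}\quad\text{in }\R^N.
\]
As $A_j^2+\eps^{2\nu}B_j^2\lesssim Q$, the displayed bounds in (b) follow. They give
\[
H_j/U_j\lesssim(\delta_j+|x|)^{N-2}+(\eps/\delta_j+\eps/|x|)^{N-2},
\]
which proves the last claim in (b).

Inequality (c) holds on $\partial\Omega$ and on $K_\eps$ by \eqref{tails}. It extends to $\Omega_\eps$ by the maximum principle.

For (d), use (a) and (b), together with $\delta_j^\nu+(\eps/\delta_j)^\nu\lesssim Q^{1/2}$ and $e_{jn}\lesssim Q$ for $n\in I_{\sigma(j)}\setminus\{j\}$. Then $\|Z-PZ\|^2=\int(-\Delta Z)(Z-PZ)\lesssim\int U_j^pH_j\lesssim Q$.

Finally, (e) follows from (a), since $e_{jn}^q\lesssim\rho^4$ when $|j-n|\ge2$, by \eqref{erho}.
\end{proof}

\begin{lemma}\label{A2}
Let $Z\in\cZ_j$ and $i=\sigma(j)$. Then
\begin{enumerate}
\item[(a)] $\|f(\cV_i)-\cS_i\|_*+\|f(\cU_i)-\cS_i\|_*+\|f'(\cV_i)PZ-f'(U_j)Z\|_*\lesssim Q^\kappa$;
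\item[(b)] $\int\big|(f(\cV_i)-\cS_i)PZ-f'(U_j)Z\,(\cV_i-U_j)\big|=o(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a given point, let $U_n$ be the largest bubble with $n\in I_i$, and let $d=\min\{D_n,U_n\}$. Then $0\le\cV_i\le\cU_i\le kU_n$ and $|\cV_i-U_n|+|\cU_i-U_n|\lesssim d$. Also $U_{j'}\le d$ for $j'\in I_i\setminus\{n\}$. We use that, on $[0,k]$,
\[
|t^{p-1}-1|\lesssim|t-1|,\qquad |t^p-1-p(t-1)|\lesssim(t-1)^2.
\]

(a) The first two functions are $O(U_n^{p-1}d)$. So is the third: if $n=j$, use $|PZ-Z|\lesssim d$, and if $n\ne j$, use $|PZ|+|Z|\lesssim U_j\le d$. Now $U_n^{p-1}d\le U_n^{p-\kappa}D_n^\kappa$. Apply Lemma \ref{A1}(d) with $s=2q\kappa/p<q$.

(b) If $n=j$, then
\[
f(\cV_i)-\cS_i=f'(U_j)(\cV_i-U_j)+O(U_j^{p-2}d^2+d^p),\qquad PZ=Z+O(d).
\]
If $n\ne j$, the two terms of the integrand are $O(U_n^{p-1}d^2)$ and $O(d^pU_n)$ respectively. In both cases the integrand is $O(U_n^{p-1}d^2+U_nd^p)$. This is $O(U_n^{2q-s}D_n^s)$ for $1<s<\min\{2,q\}$. By Lemma \ref{A1}(d), the integral is $O(Q^s)$.
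\end{proof}

\begin{thebibliography}{99}
\bibitem{Ba} A. Bahri, \emph{Critical points at infinity in some variational problems}, Pitman Res. Notes Math. 182, Longman, 1989.
\bibitem{BC} A. Bahri, J.-M. Coron, On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain, \emph{Comm. Pure Appl. Math.} 41 (1988), 253--294.
\bibitem{BE} G. Bianchi, H. Egnell, A note on the Sobolev inequality, \emph{J. Funct. Anal.} 100 (1991), 18--24.
\bibitem{CMP} I. Ceresa Dussel, M. Medina, A. Pistoia, Weakly competing bubbles for a critical elliptic system in higher dimensions, arXiv:2611.27737.
\bibitem{Co} J.-M. Coron, Topologie et cas limite des injections de Sobolev, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 299 (1984), 209--212.
\bibitem{GGZ} Z. Gao, Q. Guo, C. Zhang, Separated solutions for a critical competitive system with sublinear coupling in domains with shrinking holes, arXiv:2611.25498.
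\bibitem{GMP} Y. Ge, M. Musso, A. Pistoia, Sign changing tower of bubbles for an elliptic problem at the critical exponent in pierced non-symmetric domains, \emph{Comm. Partial Differential Equations} 35 (2010), 1419--1457.
\bibitem{GZ} Q. Guo, C. Zhang, Segregated solutions for nonlinear Schr\"odinger systems with sublinear coupling terms, arXiv:2511.06671.
\bibitem{MP} M. Musso, A. Pistoia, Sign changing solutions to a nonlinear elliptic problem involving the critical Sobolev exponent in pierced domains, \emph{J. Math. Pures Appl.} 86 (2006), 510--528.
\bibitem{PS} A. Pistoia, N. Soave, On Coron's problem for weakly coupled elliptic systems, \emph{Proc. Lond. Math. Soc.} 116 (2018), 33--67.
\bibitem{PST} A. Pistoia, N. Soave, H. Tavares, A fountain of positive bubbles on a Coron's problem for a competitive weakly coupled gradient system, \emph{J. Math. Pures Appl.} 135 (2020), 159--198; arXiv:1812.04280.
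\bibitem{Re} O. Rey, The role of the Green's function in a non-linear elliptic equation involving the critical Sobolev exponent, \emph{J. Funct. Anal.} 89 (1990), 1--52.
\bibitem{TVY} H. Tavares, G. Verzini, J. Yu, On the emergence of dead cores in elliptic systems with sublinear competitive interactions, arXiv:2607.25943.
\end{thebibliography}

\end{document}
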